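# The Odd Crossing Number in the Annulus: NP-Complete in General, Intermediate for Matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelsmajer, Schaefer, and Štefankovič separated the odd crossing number from the crossing number by means of matchings drawn in an annulus. They computed the crossing number in this setting in polynomial time and left the complexity of the odd crossing number open. The only known hardness result needs exponentially large edge weights. We resolve the unweighted problem: it is NP-complete, even for star forests. For matchings with $m$ edges, there is no polynomial algorithm unless $\mathrm{FPT}=\mathrm{W}[1]$, but there is one with running time $2^{O(m^\varepsilon)}$ for every $\varepsilon>0$. Under the Exponential Time Hypothesis, the matching case is therefore neither in P nor NP-hard.

## 1 Introduction

An *annulus graph* $G$ is a simple bipartite graph with a cyclic order on each of its two vertex classes, called the *inner* and the *outer* vertices. We write $m$ for its number of edges. A *drawing* of $G$ places the two classes on two concentric circles in the given orders. Each edge is a simple curve through the annulus between the circles, and two edges meet in finitely many points. Two edges form an *odd pair* if they cross an odd number of times. The *odd crossing number* $\operatorname{ocr}(G)$ is the least number of odd pairs in a drawing. If the edges carry positive integer weights, an odd pair $\{e,f\}$ counts $w_ew_f$, and $w(G)$ denotes the total weight. We call $G$ a *star forest* if all outer vertices have degree one, and a *matching* if all vertices do.

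Pach and Tóth [11] asked whether the odd crossing number of a graph in the plane always equals its crossing number. In 2005, Pelsmajer, Schaefer, and Štefankovič [12] derived a counterexample from a weighted matching in the annulus. They also showed that the ordinary crossing number in the annulus can be computed in polynomial time, and they left open whether the same holds for the odd crossing number.

Recently, Gutowski, Jilg, Rutter, and Wolff [6] proved that the pair crossing number in the annulus equals the crossing number. They also showed that the weighted odd crossing number is weakly NP-hard. Their reduction starts from Partition and encodes the weights in binary. It thus excludes neither a pseudo-polynomial algorithm nor a polynomial one for unweighted graphs.

For unweighted matchings, the problem asks for the fewest edges in the Seidel switching class of a permutation graph, or equivalently for an optimal correlation clustering with two clusters. On arbitrary graphs this task is NP-hard [8] and has a polynomial-time approximation scheme [5].

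**Our contribution.** We show that the unweighted problem is hard, and that the kind of hardness depends on whether edges may share endpoints. Table 1 lists the results; ETH is the Exponential Time Hypothesis [7]. Section 3 provides a framework in which reductions may use weights and arbitrary linear terms. Section 4 derives both lower bounds from it, and Section 5 gives the algorithm.

| instances | previous best | our results | Section |
|---|---|---|---|
| weighted graphs | weakly NP-hard [6] | strongly NP-hard | 4.1 |
| unweighted graphs | — | NP-complete | 4.1 |
| unweighted matchings, lower bound | — | not in P unless $\mathrm{FPT}=\mathrm{W}[1]$; no $m^{o(\log m)}$ time under ETH | 4.2 |
| unweighted matchings, upper bound | $2^{O(m)}$ (exhaustive search) | $2^{O(m^\varepsilon)}$ for every $\varepsilon>0$ | 5 |

*Table 1. The complexity of the odd crossing number in the annulus.*

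## 2 Preliminaries

**Signs.** Cut both circles open, and identify each edge $e$ with the point $(x_e,y_e)$ given by the positions of its inner and outer end. In a matching, no two points share a coordinate. Let
$$s(e,f)=\operatorname{sgn}(x_e-x_f)\operatorname{sgn}(y_e-y_f).$$
In a drawing, each edge winds around the annulus an integer number of times relative to the cut. Let $\sigma_e=+1$ if this number is even, and $\sigma_e=-1$ otherwise. Every sign vector $\sigma$ arises from a drawing, and $\{e,f\}$ is an odd pair exactly if $s(e,f)\sigma_e\sigma_f=-1$; see [12] or [6, Section 2].

**Resolutions.** A *resolution* of an annulus graph is a matching obtained by replacing each vertex of degree $d$ with $d$ consecutive vertices of degree one, in any order. In a drawing, the edges leave each vertex in some linear order. Spreading them out in this order gives a drawing of a resolution with the same crossings, and the step can be reversed. Hence $\operatorname{ocr}(G)$ is the least odd crossing number of a resolution of $G$.

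**Biases.** Given an integer *bias* $h_e$ for every edge, we define for each resolution
$$\Phi_h(\sigma)=\sum_{\{e,f\}}s(e,f)\,w_ew_f\,\sigma_e\sigma_f+\sum_e w_eh_e\sigma_e .$$
Let $\operatorname{val}(G,h)$ be the maximum of $\Phi_h(\sigma)$ over all resolutions and sign vectors.

**Observation 1.** $2\operatorname{ocr}(G)=\sum_{\{e,f\}}w_ew_f-\operatorname{val}(G,0)$. In particular, deciding whether $\operatorname{ocr}(G)$ is at most a given number is in NP.

## 3 Framework for Proving Hardness

We first remove weights. Replacing weighted edges by bundles is standard [12]. We account for a crossing by the fraction of choices of one strand per bundle that retain it, as is done for Kuratowski subdivisions in [3].

**Lemma 2.** For every weighted star forest $G$, there is an unweighted star forest $G'$ with $w(G)$ edges and $\operatorname{ocr}(G')=\operatorname{ocr}(G)$. If $G$ is a matching, so is $G'$.

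*Proof.* Replace each edge $e$ by a bundle of $w_e$ edges with consecutive outer ends. If $G$ is a matching, give them consecutive inner ends in the same order. Otherwise, keep the inner end of $e$. Drawing each bundle along its edge shows $\operatorname{ocr}(G')\le\operatorname{ocr}(G)$.

Conversely, take a drawing of $G'$ and keep one uniformly random edge of each bundle. This is a drawing of $G$. An odd pair between the bundles of $e$ and $f$ survives with probability $1/(w_ew_f)$ and then counts $w_ew_f$. So the expected cost is at most the original number of odd pairs. ∎

Next we remove biases.

**Lemma 3.** Let $G$ be a weighted star forest with biases $h$. In time polynomial in $w(G)+\max_e|h_e|$, we can construct an unweighted star forest $G'$ and an integer $c$ with $4\operatorname{val}(G,h)=c-2\operatorname{ocr}(G')$. If $G$ is a matching, so is $G'$.

*Proof.* Double all weights of $G$. Let $e_1,\dots,e_m$ be its edges by increasing $y$-coordinate, with biases $h_1,\dots,h_m$. We add edges whose ends are all new vertices.

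First add three *anchors* $a_1,a_2,a_3$ of weights $B,2B,B$, where $B$ is fixed below. They lie above and to the left of $G$, with increasing $x$- and decreasing $y$-coordinates.

Then let $t_j=h_{j+1}-h_j$ for $j<m$, and $t_m=-h_1-h_m$. For each $t_j\neq0$, add an edge $f_j$ of weight $|t_j|$ whose $y$-coordinate is immediately above that of $e_j$. Its $x$-coordinate lies between $a_2$ and $a_3$ if $t_j>0$, and between $a_1$ and $a_2$ if $t_j<0$. Let $T$ be the total weight of all edges other than the anchors, and set $B=5T$.

Fix a resolution and a maximizer of $\Phi_0$. The anchor pairs contribute $3B^2-\frac12(\sum_i w_{a_i}\sigma_{a_i})^2$. Any sign pattern other than $\pm(+,-,+)$ loses at least $2B^2$ here and gains at most $8BT<2B^2$ elsewhere. Since $\Phi_0(-\sigma)=\Phi_0(\sigma)$, we may assume that the pattern is $(+,-,+)$.

Now $\sum_i s(e,a_i)w_{a_i}\sigma_{a_i}$ equals $0$ for $e\in G$, and $2B\operatorname{sgn}(t_j)$ for $e=f_j$. As $2B>T$, this forces $\sigma_{f_j}=\operatorname{sgn}(t_j)$. The edges $f_j$ therefore act on $e_i$ as the bias
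$$\sum_{j<i}t_j-\sum_{j\ge i}t_j=2h_i .$$
All pairs of added edges contribute a known constant. Thus the new graph has value $4\operatorname{val}(G,h)$ plus this constant. Observation 1 and Lemma 2 finish the proof. ∎

## 4 Proving Lower Bounds

By Lemma 3, it suffices to construct weighted instances with biases and to control the size of the numbers.

### 4.1 Star Forests

In the *fixed linear crossing number* problem, we are given a graph whose vertices lie on a line in a fixed order. Each edge has to be drawn in the upper or the lower half-plane, with as few crossings as possible. This problem is NP-hard [10].

By splitting vertices without creating new interleavings, we may assume that the edges are intervals $[l_i,r_i]$, $1\le i\le N$, with distinct endpoints. The task is then to choose $\tau\in\{\pm1\}^N$ minimizing the number of interleaving pairs $\{i,j\}$ with $\tau_i=\tau_j$.

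**Theorem 4.** The odd crossing number problem in the annulus is NP-complete, even for unweighted star forests.

*Proof.* For each interval $i$, create an inner vertex with five edges. The two *light* edges $e_i$ and $g_i$ have weight $1$ and $y$-coordinates $l_i$ and $r_i$. The three *heavy* edges $A_i,B_i,C_i$ have weight $b=2N^2+1$, and their $y$-coordinates immediately follow $l_i$ in this order. Arrange the inner vertices by decreasing $l_i$.

Biases $\pm w(G)$ force the signs $(+,-,+)$ on $A_i,B_i,C_i$ in every optimum. Between different stars, $s$ does not depend on the resolution. So we can choose the bias of each light edge to cancel its terms with the heavy edges of all other stars.

*Pairs within a star.* We omit the index $i$. A pair is even exactly if the resolution keeps its $y$-order when the two signs agree, and reverses it when they differ. The heavy pairs thus ask for $B$ before $A$, for $A$ before $C$, and for $C$ before $B$. The orders $BAC$, $ACB$, and $CBA$ violate one of these requests, and the other orders violate two. Among these three orders, a light edge can be inserted evenly with respect to all heavy edges only as follows.

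- If $\sigma_e=+1$ for $e$, or $\sigma_g=-1$ for $g$, the edge needs the order $BAC$ and goes directly after $B$.
- If $\sigma_e=-1$ for $e$, or $\sigma_g=+1$ for $g$, the edge needs the order $ACB$ and goes directly before $B$.

If $\sigma_g=-\sigma_e$, both light edges fit into the same gap, where we can order them to form an even pair. The odd pairs of the star then have weight $b^2$, which is optimal. If $\sigma_g=\sigma_e$, they have weight at least $b^2+b$, which lowers $\Phi_h$ by at least $2b$.

*Light pairs of different stars.* These contribute at most $2N^2$ in absolute value. Since $2b>4N^2$, every optimum has $\sigma_{e_i}=\tau_i$ and $\sigma_{g_i}=-\tau_i$ for some $\tau$. For $l_i<l_j$, the four light pairs of stars $i$ and $j$ then contribute
$$-\tau_i\tau_j\big(\operatorname{sgn}(r_j-r_i)-\operatorname{sgn}(l_j-r_i)\big).$$
This is $-2\tau_i\tau_j$ if the intervals interleave, and $0$ otherwise.

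Hence $\operatorname{val}(G,h)$ is a known constant minus four times the fixed linear crossing number. All numbers are polynomial in $N$, so Lemma 3 applies. ∎

### 4.2 Matchings

Matchings have no stars to tie signs together. We instead impose a single equation with powers of two as coefficients. It forces $k+1$ separate choices at a cost of $2^{O(k)}$ in size.

**Theorem 5.** Given a graph $H$ on $N$ vertices and an integer $2\le k\le N$, we can construct in time $2^{O(k)}N^{O(1)}$ an unweighted matching whose odd crossing number determines whether $H$ has a $k$-clique.

*Proof.* Let $V(H)=\{1,\dots,N\}$ and $D=kN$. For $c=(c_0,\dots,c_k)\in\{1,\dots,D\}^{k+1}$, define
$$\gamma(c)=\sum_{1\le i<j\le k}[c_ic_j\in E(H)]-\Big(\sum_{i=0}^k c_i-D-1\Big)^2,$$
where $[\cdot]$ is the indicator of a statement. The variable $c_0$ can make the square vanish whenever $c_1,\dots,c_k\le N$. Thus $\max\gamma=\binom k2$ exactly if $H$ has a $k$-clique.

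*Decomposing $\gamma$.* Up to functions of single variables, $\gamma$ is a sum of terms $\psi_{ij}(c_i,c_j)$ over $0\le i<j\le k$, where $\psi_{ij}(u,v)+2uv\in\{0,1\}$. For such a function $\psi$, let
$$n(a,b)=\psi(a,b)-\psi(a-1,b)-\psi(a,b+1)+\psi(a-1,b+1).$$
The term $-2uv$ contributes $2$ to $n(a,b)$, so $0\le n(a,b)\le4$. Telescoping gives
$$\psi(u,v)=\psi(1,v)+\psi(u,D)-\psi(1,D)+\sum_{a=2}^{D}\sum_{b=1}^{D-1}n(a,b)\,[u\ge a][v\le b].$$
The functions of single variables are integral and polynomially bounded, and adding constants makes them non-negative. Hence, up to a known constant, $\gamma$ is a sum of $p=N^{O(1)}$ terms, repetitions allowed. Each term has the form $[c_i=a]$ or the form $[c_i\ge a][c_j\le b]$ with $i<j$.

*The objective.* We use variables $z_e=(1+\sigma_e)/2$ and call $e$ *selected* if $z_e=1$. For integers $\rho_e$, the biases $h_e=\rho_e+\sum_{f\ne e}s(e,f)w_f$ turn $\Phi_h$ into a known constant plus $2\Psi$, where
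$$\Psi(z)=2\sum_{\{e,f\}}s(e,f)w_ew_fz_ez_f+\sum_e w_e\rho_ez_e .$$
Let $U=2^{k+1}-1$, $\Gamma=8p+p^2$, and $W=(k+2)2^k\Gamma$.

*Items.* For $0\le i\le k$ and $1\le a\le D$, create an *item* $(i,a)$ with weight $2^iW$ and $\rho=2WU-2^iW-2^{k-i}\Gamma$. In lexicographic order, the items have increasing $x$- and decreasing $y$-coordinates, so $s=-1$ between any two of them. Suppose that $t$ items of total weight $WZ$ are selected. Up to a constant, the items contribute
$$-W^2(Z-U)^2-2^kW\Gamma\,t. \tag{1}$$

*Probes.* For each of the $p$ terms, create a *probe* $o$ of weight $1$, with an interval $I_o$ of items and a threshold $\theta_o$.

- For $[c_i=a]$, let $I_o=\{(i,a)\}$ and $\theta_o=2^i-1$.
- For $[c_i\ge a][c_j\le b]$, let $I_o$ run from $(i,a)$ to $(j,b)$, and let $\theta_o=2^i+\dots+2^j-1$.

Place $o$ immediately left of the first item of $I_o$ and immediately below its last item. Then $s(o,\cdot)$ is $+1$ on $I_o$ and $-1$ on all other items. Let $\rho_o=2WU-4W\theta_o$, and let $WZ_o$ be the selected weight in $I_o$. The probe contributes
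$$z_o\big(4W(Z_o-\theta_o)-2W(Z-U)\big)\le 2W|Z-U|+4WU. \tag{2}$$
All pairs of probes together contribute at most $p^2$ in absolute value.

*Optimal selections.* Compare an arbitrary selection with one that has one item for each $i$ and no probes. If $\Delta=|Z-U|\ge1$, then by (1) and (2) it is better by at most
$$-W^2\Delta^2+(k+1)2^kW\Gamma+2pW\Delta+4pWU+p^2<0.$$
If $Z=U$ and $t\ge k+2$, it is better by at most $-2^kW\Gamma+4pWU+p^2<0$.

Every optimum therefore writes $U$ as a sum of at most $k+1$ powers of two. This must be the binary representation, so exactly one item $(i,c_i)$ is selected for each $i$.

For such a selection, $Z_o-\theta_o$ is $1$ if the term of $o$ equals $1$, and is at most $0$ otherwise. So $\max\Psi$ equals $4W\max\gamma$ plus a known constant, up to an error of $p^2<W$. It thus determines $\max\gamma$. All numbers are bounded by $2^{O(k)}N^{O(1)}$, and Lemma 3 applies. ∎

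**Corollary 6.** Unless $\mathrm{FPT}=\mathrm{W}[1]$, the odd crossing number of unweighted matchings has neither a polynomial-time algorithm nor a fully polynomial-time approximation scheme. Under ETH, it cannot be computed in time $m^{o(\log m)}$.

*Proof.* A polynomial algorithm would make the W[1]-complete problem Clique [4] fixed-parameter tractable. A fully polynomial scheme would give such an algorithm, because $\operatorname{ocr}(G)<m^2$.

For the last claim we use the usual grouping reduction, cf. [2]. Split an $n$-vertex instance of 3-Coloring into $k=\lceil\sqrt n\,\rceil$ groups of at most $k$ vertices. Let the vertices of $H$ be the proper colorings of single groups, and join compatible colorings of different groups. The $k$-cliques of $H$ correspond to the proper 3-colorings, and Theorem 5 gives $m=2^{O(\sqrt n)}$. Time $m^{o(\log m)}$ would thus be $2^{o(n)}$, contradicting ETH [7]. ∎

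## 5 A Subexponential Algorithm for Matchings

Fix $0<\varepsilon\le1$. Let $P$ be the set of the $m$ points of an unweighted matching. We maximize $\Phi_h$ for arbitrary integer biases, which allows recursion on subsets of $P$. Instances below a size depending on $\varepsilon$ are solved by exhaustive search.

The aim is to separate the two halves of $P$ with few guesses. Guessing approximate local sums and fixing the clear-cut variables is a familiar step in approximation schemes for dense problems [1, 9]. To reach an exact solution, we show that too many of the remaining ambiguities would combine into an improvement of the optimum.

### 5.1 Losses, Fields, and Estimates

Fix an optimum $\sigma^*$. The *charge* of $A\subseteq P$ is $q(A)=\sum_{e\in A}\sigma^*_e$. Its *loss* $\lambda(A)\ge0$ is the decrease of $\Phi_h$ when the signs of $A$ are flipped in $\sigma^*$. For disjoint sets,
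$$\lambda(A\cup B)=\lambda(A)+\lambda(B)-4\langle A,B\rangle,\qquad \langle A,B\rangle=\sum_{e\in A,\,f\in B}s(e,f)\sigma^*_e\sigma^*_f. \tag{3}$$
If $A$ and $B$ are separated by both a horizontal and a vertical line, then $s$ is constant on $A\times B$, and $\langle A,B\rangle=s\,q(A)q(B)$. All lines below are axis-parallel and avoid $P$. Every statement also holds with the two axes exchanged.

**Guessing.** Let $R=\Theta(m^{\varepsilon/60})$ be a power of two. The notation $\tilde O$ hides powers of $\log m$ whose exponents depend only on $\varepsilon$. We describe the algorithm as if it could guess information about $\sigma^*$. In reality it tries all guesses, abandons those that exceed the stated size bounds, and returns the best solution found.

We say that an object can be *obtained* if it can be computed with $\tilde O(R^{50})$ correctly guessed bits, polynomial time, and polynomially many recursive calls on at most $\lceil m/2\rceil$ points.

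An *estimate* on a set is a sign vector on it, and its *errors* are the points where it differs from $\sigma^*$. The *field* of $Y\subseteq P$ at $e$ is $\varphi_Y(e)=\sum_{f\in Y\setminus\{e\}}s(e,f)\sigma^*_f$.

**Lemma 7.** Given an estimate on $Y$ with at most $M$ errors and a number $t\ge1$, guessing $O(t^2\log m)$ bits determines $\varphi_Y$ on $P$ to within $M/t$.

*Proof.* If $M\le4t$, guess the errors. Otherwise, guess a grid with $O(t)$ rows and columns, each containing at most $M/(4t)$ errors. Also guess the charge of the errors in each cell.

The field at $e$ is the value computed from the estimate, plus twice the field of the errors. The guesses determine the latter, except for the at most $M/(2t)$ errors in the row or column of $e$. ∎

**Correcting.** Optimality gives $\lambda(\{e\})=2\sigma^*_e(h_e+\varphi_P(e))\ge0$. Suppose that we know $\varphi_P(e)$ to within $\theta$. If the resulting approximation of $h_e+\varphi_P(e)$ exceeds $\theta$ in absolute value, its sign is $\sigma^*_e$, and we *correct* the estimate accordingly. This creates no errors. If $e$ remains an error, then $\lambda(\{e\})\le4\theta$.

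### 5.2 Solving the Cells of a Grid

Let $L=\lceil\log_2(m+2)\rceil$ and $K=16L^2$.

**Lemma 8.** Consider a grid and a family $\mathcal F$ of disjoint subsets of $P$, each lying in one cell and having at most $\lceil m/2\rceil$ points. Let $Q\subseteq P$ be separated from $\bigcup\mathcal F$ by a vertical line. Suppose that positive integers $a,w,\theta,M$ satisfy $w\le a/10$, $\theta M\le aw/L^3$, and the following.

1. Every row contains at least $2w$ points of $Q$, and every point of $Q$ has loss at most $a/10$.
2. For each $F\in\mathcal F$, we have an estimate on $F$ with at most $M$ errors, and we know $\varphi_{P\setminus F}$ on $F$ to within $\theta$.

Then two recursive calls per set give two estimates on each $F\in\mathcal F$. Except for the sets in at most $K$ rows and $K$ columns, one of the two has at most $a$ errors.

*Proof.* Let $\delta=\lceil2\sqrt{\theta M}\,\rceil$. Then $L^2\delta^2=o(aw)$ and $L\delta=o(a)$. Let $\sigma$ be the given estimate on $F$ and $\tilde\varphi$ the approximate field. For $\beta=\pm1$, solve $F$ with the biases
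$$h_e+\tilde\varphi(e)+\theta\sigma_e+\beta\delta .$$

Let $A$ be the set of errors of the result, and compare the result with $\sigma^*$. Flipping $e\in A$ gains nothing from the field error and the term $\theta\sigma_e$ together if $\sigma_e=\sigma^*_e$. Otherwise it gains at most $4\theta$ from them. Since the result is optimal,
$$\lambda(A)+2\beta\delta\,q(A)\le4\theta M\le\delta^2. \tag{4}$$
If $|q(A)|\le2\delta$, this gives $\lambda(A)\le5\delta^2$. Otherwise $q(A)$ has sign $-\beta$, because $\lambda(A)\ge0$, and we have $\lambda(A)<\frac52\delta|q(A)|$.

Call $F$ *bad* if both results have more than $a$ errors. By Kőnig's theorem, it suffices to rule out $K$ bad sets in pairwise distinct rows and columns. Assume they exist. We will find a set of negative loss.

*Small charges.* Suppose that two of these bad sets have charge above $2\delta$ in absolute value for both results. Then we can pick an error set $A$ of the first and $A'$ of the second with $\langle A,A'\rangle=|q(A)q(A')|$. This product exceeds $\delta(|q(A)|+|q(A')|)$, so (3) gives $\lambda(A\cup A')<0$.

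Hence $K-1$ of the bad sets contain a set $A_i$ with $|A_i|>a$, $|q(A_i)|\le2\delta$, and $\lambda(A_i)\le5\delta^2$. Split $A_i$ according to $\sigma^*$ into $A_i^+$ and $A_i^-$, of sizes $p_i$ and $n_i$. Then $|p_i-n_i|\le2\delta$, both sizes are at least $a/3$, and by (3),
$$\lambda(A_i^+)+\lambda(A_i^-)\le5\delta^2+4p_in_i. \tag{5}$$

For some $b\ge a/3$, at least $14L+1$ indices satisfy $b\le\min(p_i,n_i)<2b$, and thus $\max(p_i,n_i)\le3b$. By the Erdős–Szekeres theorem, either $8$ of these sets have pairwise $s=+1$, or $2L+1$ of them have pairwise $s=-1$.

*The case $s=+1$.* By (3) and (5),
$$\lambda\Big(\bigcup A_i^+\Big)+\lambda\Big(\bigcup A_i^-\Big)\le8(5\delta^2+24b^2)-8\tbinom82b^2=40\delta^2-32b^2<0.$$

*The case $s=-1$.* Keep every second set in the order of the rows, so that a full row lies between any two kept sets. Since $2^L>m+1$, two different subsets of the kept indices have the same sum of $p_i$. Removing their intersection gives disjoint non-empty sets $I,J$ with $\sum_Ip_i=\sum_Jp_i$. Let
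$$B=\bigcup_{i\in I}A_i^+\cup\bigcup_{i\in J}A_i^-,\qquad B'=\bigcup_{i\in I}A_i^-\cup\bigcup_{i\in J}A_i^+ .$$
Both have charge at most $2L\delta$ in absolute value. By (3),
$$\lambda(B)=\sum_{i\in I\cup J}\big(\lambda(B\cap A_i)-2q(B\cap A_i)^2\big)+2q(B)^2,$$
and likewise for $B'$. Using (5) and $4p_in_i\le2p_i^2+2n_i^2$, we get $\lambda(B)+\lambda(B')=O(L^2\delta^2)$. Both losses are non-negative, so each is $o(aw)$.

Let $A_i$ be the lowest set with $i\in I\cup J$. From the row directly above it, choose a set $Q'$ of $w$ points of $Q$ with equal signs in $\sigma^*$. By (3), $\lambda(Q')\le wa/10+2w^2\le3wa/10$.

For some $\tau=\pm1$, we have $s=-\tau$ between $Q'$ and $A_i$, and $s=\tau$ between $Q'$ and the other sets indexed by $I\cup J$. Thus
$$\langle Q',B\rangle=\tau\,q(Q')\big(q(B)-2q(B\cap A_i)\big),$$
and likewise for $B'$. The charges of $B\cap A_i$ and $B'\cap A_i$ have opposite signs and absolute value at least $a/3$. So for one of the two sets, say $B$, we have $\langle Q',B\rangle\ge wa/2$. Then
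$$\lambda(B\cup Q')\le o(aw)+\tfrac3{10}wa-2wa<0 .$$
This is a contradiction. ∎

### 5.3 Separating the Two Sides of a Line

For $\nu$ a power of $R$, let $S(\nu)$ be the following statement.

> For any given line, we can obtain a partition of the plane into $\tilde O(1)$ strips perpendicular to it. For each strip, we also obtain a *designated* side of the line and an estimate with at most $\nu$ errors on that side of the strip.

This is trivial for $\nu\ge m$. In the next three lemmas, we assume $\nu\ge R^{20}$ and $S(R\nu)$, and we derive $S(\nu)$. Rectangles may be unbounded, and we identify them with their point sets.

**Lemma 9.** For a rectangle $C$, we can obtain a set $F\subseteq C$, an estimate on $C\setminus F$ with $\tilde O(R\nu)$ errors, and $\varphi_{P\setminus F}$ on $F$ to within $\nu/R$.

*Proof.* Apply $S(R\nu)$ to the lines bounding $C$. Let $F$ consist of the points of $C$ that never lie on a designated side. The other points of $C$ inherit an estimate with $\tilde O(R\nu)$ errors, and Lemma 7 gives their field to within $\nu/(5R)$.

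Split $P\setminus C$ into at most four parts, each lying beyond one bounding line. Consider one such part $Y$ and the strips of its line. Guess the charge of $Y$ in every strip. At a point $e\in F$, this gives the exact field of $Y$ from all strips not containing $e$. In the strip containing $e$, the side of $Y$ is designated, so Lemma 7 gives the remaining field to within $\nu/(5R)$. ∎

The *left* and *right arms* of a rectangle consist of the points to its left and right within its $y$-range. The *upper* and *lower arms* are defined analogously.

**Lemma 10.** Let $X$ be a rectangle with an estimate that has at most $R^2\nu$ errors. We can obtain

1. a set $X^\circ\subseteq X$, and $\varphi_P$ on $X^\circ$ to within $\nu/R^{19}$;
2. an estimate on $X$ with no new errors and at most $\nu/2$ errors outside $X^\circ$;
3. $\tilde O(1)$ disjoint horizontal strips covering $X^\circ$, in each of which the left and the right arm have estimates with at most $R^2\nu$ errors each.

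*Proof.* Start with $X^\circ=\emptyset$. As long as the number $N$ of errors in $X\setminus X^\circ$ exceeds $\nu/2$, we perform a *pass* that at least halves it. Let $r=\Theta(L^4)$ be a power of two.

A pass maintains $O(r)$ *discarded* horizontal and vertical strips, initially none. A point of the left or right arm is *live* if it avoids the discarded horizontal strips. A point of the upper or lower arm is live if it avoids the vertical ones. A point of $X\setminus X^\circ$ is live if it avoids both.

The pass also maintains a power of two $M\ge R^2\nu$, and an estimate with at most $M$ errors on the live part of each arm. Initially, $M$ is the least such power with $M\ge m$, and the estimates are arbitrary.

At any time, we can compute $\varphi_P$ on the live points of $X$ to within $5M/t$ from $\tilde O(t^2)$ guessed bits. Indeed, Lemma 7 applies to $X$ and to the four live arms. The remaining points lie in the four corner regions or in discarded parts of arms. Each such part is separated from any live point of $X$ by both a horizontal and a vertical line, so it suffices to guess its charge.

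Each round of the pass proceeds as follows.

- If $M=R^2\nu$, compute the field to within $\nu/R^{19}$, add the live points of $X$ to $X^\circ$, and end the pass.
- Otherwise, compute it to within $M/R$ and correct the live points of $X$. Let $Q$ be the set of errors among them. Each has loss at most $4M/R$. If $|Q|\le N/4$, end the pass.
- Otherwise, halve $M$ by treating each arm as described next.

Consider the right arm; the others are symmetric. Guess $r$ rows that split $Q$ evenly. Guess $O(r)$ columns, each containing at most $M/r$ errors of the live arm and at most $\lceil m/2\rceil$ points. Together with the discarded strips, they split the live arm into $O(r^2)$ rectangles $C$.

Apply Lemma 9 to each $C$. Then apply Lemma 8 to the resulting sets $F$, with
$$a=M/r^3,\qquad w=\nu/r^2,\qquad\theta=\nu/R .$$
Its hypotheses hold because $|Q|>\nu/8$, $M\ge R^2\nu$, and $R$ exceeds every fixed power of $\log m$.

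Guess the exceptional rows and columns. Discard these rows, and keep the old estimate in these columns. Elsewhere, use the better result on $F$, which we guess, and the estimate from Lemma 9 on $C\setminus F$. The number of errors on the live arm is now at most
$$KM/r+O(r^2)\big(a+\tilde O(R\nu)\big)\le M/2 .$$

A pass has $O(L)$ rounds and so discards $O(KL)=O(L^3)$ strips. These remove $O(L^3N/r)\le N/4$ errors of $X$ from the live set. Whichever way the pass ends, at most $N/2$ errors remain outside $X^\circ$. Hence there are $O(L)$ passes.

For the third claim, collect the undiscarded horizontal strips of every pass that enlarged $X^\circ$, with the final estimates of that pass, and subdivide them into disjoint strips. ∎

**Lemma 11.** $S(\nu)$ holds.

*Proof.* Let the given line be vertical, and apply $S(R\nu)$ to it. We refine each resulting strip separately. Let $X$ be its designated side, and apply Lemma 10 to $X$. Outside the strips covering $X^\circ$, the side $X$ has at most $\nu/2$ errors and stays designated.

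Consider one covering strip, and let $Y$ be its other side. We have an estimate on $Y$ with at most $R^2\nu$ errors, so Lemma 10 also applies to $Y$ and yields $Y^\circ$.

Correct the estimate on $X^\circ$, and let $Q$ be the set of its errors in the covering strip. Then $|Q|\le R\nu$, and each point of $Q$ has loss at most $4\nu/R^{19}$. If $|Q|\le\nu/2$, we designate the side of $X$.

Otherwise, guess $R^3$ rows that split $Q$ evenly. Guess $O(R^3)$ columns, each containing at most $\nu/R$ errors of $Y$ and at most $\lceil m/2\rceil$ points. Let $\mathcal F$ consist of the intersections of $Y^\circ$ with the cells.

For each $F\in\mathcal F$, Lemma 7 with $t=R^{21}$ gives $\varphi_F$ to within $\nu/R^{19}$. This takes $\tilde O(R^{48})$ bits in total. We thus know $\varphi_{P\setminus F}=\varphi_P-\varphi_F$ on $F$ to within $2\nu/R^{19}$, and Lemma 8 applies with
$$M=R^2\nu,\qquad a=\nu/R^7,\qquad w=\nu/R^8,\qquad\theta=\nu/R^{18}.$$

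Guess the exceptional rows and columns, and the better result for each $F$. In each exceptional row, designate the side of $X$. It has at most $\nu/2+2\nu/R^2\le\nu$ errors there.

The other rows form at most $K+1$ strips, in which we designate the side of $Y$. We keep the old estimate outside $Y^\circ$ and in the exceptional columns, and use the better results elsewhere. This leaves at most $\nu/2+K\nu/R+O(R^6)\,a\le\nu$ errors. ∎

### 5.4 The Recursion

**Theorem 12.** For every $\varepsilon>0$, the odd crossing number of an unweighted matching with $m$ edges can be computed in time $2^{O(m^\varepsilon)}$.

*Proof.* Starting from a power of $R$ that is at least $m$, we reach $S(R^{20})$ after $O(1/\varepsilon)$ applications of Lemma 11. Each application invokes the preceding statement $\tilde O(1)$ times. So the hidden factors remain polylogarithmic.

Apply $S(R^{20})$ to a vertical line that halves $P$, and guess all errors on the designated sides. We now know $\sigma^*$ on these sides. Let $F$ be the set of the remaining points of the left half. Each of them lies in a strip whose right side is known. After guessing the charge of the right side of every strip, we therefore know $\varphi_{P\setminus F}$ on $F$ exactly.

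Solve $F$ with the biases $h+\varphi_{P\setminus F}$. Substituting the result into $\sigma^*$ gives another optimum, and we know its entire left half. One more recursive call finds a best right half for it.

The running time satisfies $T(m)\le2^{\tilde O(R^{50})}\,T(\lceil m/2\rceil)$, and the biases remain polynomially bounded in the size of the original instance. Since $R^{50}=O(m^{5\varepsilon/6})$, this gives $T(m)=2^{O(m^\varepsilon)}$. ∎

A polynomial reduction from 3-SAT, followed by Theorem 12 with a small enough $\varepsilon$, would refute ETH. Together with Observation 1 and Corollary 6, we obtain:

**Corollary 13.** Under ETH, the odd crossing number problem for unweighted matchings in the annulus lies in NP, but is neither in P nor NP-hard.

## 6 Conclusion

In the annulus, the crossing number and the pair crossing number can be computed in polynomial time. Under standard assumptions, the odd crossing number cannot, even without weights. It is NP-complete for star forests and, under ETH, NP-intermediate for matchings. The latter statement also applies to minimizing the number of edges in the switching class of a permutation graph.

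Our bounds for matchings do not meet. The best running time lies between $m^{\Omega(\log m)}$ and $2^{O(m^\varepsilon)}$, and we do not know whether quasi-polynomial time suffices. Moreover, the stars in Theorem 4 have unbounded degree once their weights are removed, so it remains open whether the problem is NP-hard for some bounded degree.

## References

1. S. Arora, D. Karger, and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. *J. Comput. Syst. Sci.* 58, 1999.
2. J. Chen, X. Huang, I. A. Kanj, and G. Xia. Strong computational lower bounds via parameterized complexity. *J. Comput. Syst. Sci.* 72, 2006.
3. M. Chimani, T. Donzelmann, N. Kloster, M. Koch, J.-J. Völlering, and M. H. Wagner. Crossing numbers of beyond planar graphs re-revisited: A framework approach. arXiv:2407.05057, 2024.
4. R. G. Downey and M. R. Fellows. Fixed-parameter tractability and completeness II: On completeness for W[1]. *Theor. Comput. Sci.* 141, 1995.
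5. I. Giotis and V. Guruswami. Correlation clustering with a fixed number of clusters. *Theory Comput.* 2, 2006.
6. G. Gutowski, D. Jilg, I. Rutter, and A. Wolff. Crossing numbers in the annulus revisited. arXiv:2612.05732, 2026.
7. R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? *J. Comput. Syst. Sci.* 63, 2001.
8. V. Jelínek, E. Jelínková, and J. Kratochvíl. On the hardness of switching to a small number of edges. In *Proc. COCOON*, 2016.
9. M. Karpinski and W. Schudy. Linear time approximation schemes for the Gale–Berlekamp game and related minimization problems. In *Proc. STOC*, 2009.
10. S. Masuda, K. Nakajima, T. Kashiwabara, and T. Fujisawa. Crossing minimization in linear embeddings of graphs. *IEEE Trans. Comput.* 39, 1990.
11. J. Pach and G. Tóth. Which crossing number is it anyway? *J. Combin. Theory Ser. B* 80, 2000.
12. M. J. Pelsmajer, M. Schaefer, and D. Štefankovič. Odd crossing number and crossing number are not the same. *Discrete Comput. Geom.* 39, 2008. Preliminary version in *Proc. GD 2005*.
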